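# Maximal algebraic subgroups of Cremona groups over perfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a perfect field. We prove that every algebraic subgroup of $\operatorname{Bir}(\mathbb P^n_k)$ lies in a maximal one if and only if $n=1$, or $n=2$ and $\operatorname{char}k\ne2$. We also classify the maximal algebraic subgroups of the plane Cremona group over an algebraically closed field of any characteristic. In characteristic 2, three of Blanc's families cease to be maximal, and some elements of order 4 lie in no maximal algebraic subgroup.

## 1. Introduction

Algebraic subgroups are smooth, but need not be connected. We call one *unbounded* if it lies in no maximal algebraic subgroup.

### Known results

Blanc [Bl, Theorem 1] proved that $\operatorname{Bir}(\mathbb P^2_{\mathbb C})$ has no unbounded subgroup, and listed its maximal algebraic subgroups. Later work goes in three directions.

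- **Other fields.** Robayo and Zimmermann [RZ] classified the *infinite* maximal subgroups over $\mathbb R$. Schneider and Zimmermann [SZ] did so over every perfect field, and proved that no *infinite* algebraic subgroup is unbounded. Their results do not cover finite groups. In positive characteristic, see [DD, DM] for automorphisms of del Pezzo surfaces and [EA] for elementary abelian subgroups.
- **Other surfaces.** Fong [Fo] treated irrational ruled surfaces over algebraically closed fields of characteristic $\neq2$. He also states the containment theorem for rational surfaces over these fields, referring to [Bl].
- **Higher dimension.** Here the results concern *connected* groups in characteristic zero. Every connected algebraic subgroup of $\operatorname{Bir}(\mathbb P^3_{\mathbb C})$ lies in a maximal connected one (Umemura; see [BFT]). This fails for $n\ge5$ by Fanelli, Floris and Zimmermann [FFZ], and for $n=4$ by Kollár [Ko].

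### New results

**Theorem A.** *Let $k$ be a perfect field and $n\geq1$. Every algebraic subgroup of $\operatorname{Bir}(\mathbb P^n_k)$ lies in a maximal one if and only if $n=1$, or $n=2$ and $\operatorname{char}k\ne2$.*

*If $\operatorname{char}k\neq2$, the same containment holds in $\operatorname{Bir}(S)$ for every geometrically rational surface $S$ over $k$.*

This settles the finite case, not covered by [SZ]. It also shows that Umemura's theorem on $\operatorname{Bir}(\mathbb P^3_{\mathbb C})$ fails without connectedness.

**Theorem B.** *Let $k$ be algebraically closed of characteristic $p\ge0$. The maximal algebraic subgroups of $\operatorname{Bir}(\mathbb P^2_k)$ are exactly the conjugates of the following groups.*

*In every characteristic:*

1. *$\operatorname{Aut}(X)$, where $X$ is $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, or any del Pezzo surface of degree $1$, $2$ or $6$;*
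2. *$\operatorname{Aut}(X)$, where $X$ is a smooth cubic surface with $\operatorname{rk}\operatorname{Pic}(X)^{\operatorname{Aut}(X)}=1$ on which every fixed point of $\operatorname{Aut}(X)$ lies on a line;*
3. *$\operatorname{Aut}(\mathbb F_m)$, for $m\ge2$;*
4. *$\operatorname{Aut}(X,\pi)$, for an exceptional conic bundle with at least four singular fibres.*

*In addition, if $p\ne2$:*

5. *$\operatorname{Aut}(X)$, where $X$ is any del Pezzo surface of degree $4$ or $5$;*
6. *$\operatorname{Aut}(X,\pi)$, for a $(\mathbb Z/2)^2$-conic bundle with $X$ not del Pezzo.*

*Two of these groups are conjugate if and only if the surfaces, with their fibrations where given, are isomorphic.*

The two kinds of conic bundle are defined in §3. Over $\mathbb C$, Theorem B corrects [Bl, Theorem 1] in degree 2; see Remark 9.

The next result describes the failure in characteristic 2. Put $F=k(t)$ and $E=k(\sqrt t)$, and view the plane birationally as the projective line $\mathbb P(E)$ over $F$. The group $W=E^*/F^*$ acts by multiplication, and $\operatorname{PGL}_2(k)=\operatorname{Aut}_k(E)$ acts semilinearly. This embeds $W\rtimes \operatorname{PGL}_2(k)$ in the Cremona group.

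**Theorem C.** *Let $k$ be perfect of characteristic $2$.*

1. *The transformation*
$$g(t,y)=\Big(t+1,\ \frac{(t^2+t+1)y+t^3+t+1}{t^2y+t+1}\Big)$$
*has order $4$ and lies in no maximal algebraic subgroup of $\operatorname{Bir}(\mathbb P^2_k)$.*
2. *Suppose an algebraic subgroup $G$ has a Mori model (§2) that is a conic bundle with at least eight singular fibres. Then $G$ lies in a maximal algebraic subgroup if and only if some pair of distinct sections is invariant under $G$ and the Galois group.*
3. *If $k$ is algebraically closed, every unbounded subgroup of $\operatorname{Bir}(\mathbb P^2_k)$ is conjugate to a finite subgroup of $W\rtimes\operatorname{PGL}_2(k)$.*

We follow Blanc in using Mori models and determinants. His key step relies on Tsen's theorem, which is unavailable over non-closed fields. We replace it by a chain argument (Proposition 6) and a lattice argument (Lemma 7(iii)). Dimension $n\geq3$ is treated in §7.

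## 2. Mori models and rigidity

Throughout, $k$ is perfect of characteristic $p\geq 0$, and $\Gamma=\operatorname{Gal}(\bar k/k)$. An *algebraic subgroup* of $\operatorname{Bir}(S)$ is a smooth $k$-group of finite type with a faithful rational action on $S$. We identify it with its group of $\bar k$-points, a $\Gamma$-stable subgroup of $\operatorname{Bir}(S_{\bar k})$.

We use these standard facts [De, BF, Br].

- The image of a rational action of an algebraic group is an algebraic subgroup.
- Inclusions of algebraic subgroups are closed immersions, and $\Gamma$-stable algebraic subgroups over $\bar k$ descend to $k$.
- Every algebraic subgroup acts regularly on some birational model. For surfaces this model can be taken smooth and projective.
- Algebraic subgroups of Cremona groups are affine.

Until §7, $S$ is a geometrically rational surface. For an algebraic subgroup $G$, put $\hat G=G\rtimes\Gamma$. We work over $\bar k$, with $\Gamma$ acting semilinearly. The words *orbit* and *invariant* refer to $\hat G$.

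By the equivariant minimal model program ([Is], [SZ, §2]), $\hat G$ acts regularly on a smooth projective model $X$ of one of two types:

- a del Pezzo surface with $\operatorname{rk}\operatorname{Pic}(X)^{\hat G}=1$;
- an invariant conic bundle $\pi:X\to\mathbb P^1$ with $\operatorname{rk}\operatorname{Pic}(X)^{\hat G}=2$.

In the second case the rank condition says that each singular fibre is *twisted*: some element of $\hat G$ exchanges its two components. We call $X$ a *Mori model* for $G$. If $\hat G$ preserves a fibration whose generic fibre is a smooth conic, there is a Mori model with that fibration.

Put $A(X)=\operatorname{Aut}(X)$ in the first case and $A(X)=\operatorname{Aut}(X,\pi)$ in the second. This group preserves an ample class, so it is an algebraic subgroup containing $G$. The surface $X$ is also a Mori model for $A(X)$.

For a conic bundle, let $f$ be the class of a fibre, let $\Delta\subset\mathbb P^1$ be the set of points with singular fibre, and let $r=|\Delta|$. Then $K_X^2=8-r$.

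A *centre* on a Mori model is a finite orbit such that:

- in the del Pezzo case, its blow-up is again del Pezzo;
- in the conic bundle case, its points lie in pairwise distinct smooth fibres.

The elementary transformation of a conic bundle at a centre is another Mori model with the same $\Delta$.

The next lemma is a form of the Noether–Fano–Iskovskikh method (compare [DI, §7]). We prove it in the generality needed here.

**Lemma 1.** *Let $G\subset G'$ have Mori models $X$ and $X'$, and let $\varphi:X\dashrightarrow X'$ be the induced map.*

*(a) If $X$ is of del Pezzo type and has no centre, then $X'$ is of del Pezzo type and $\varphi$ is an isomorphism.*

*(b) If $X$ is a conic bundle with $r\ge8$, then $X'$ is a conic bundle and $\varphi$ respects the fibrations.*

*(c) If $X$ is a conic bundle with no centre and $-K_X$ is not ample, then $\varphi$ is an isomorphism of conic bundles.*

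*Proof.* Let $\mu:Y\to X$ and $\nu:Y\to X'$ be the minimal resolution of $\varphi$, which is equivariant. Let $H'$ be $-K_{X'}$ or the fibre class, according to the type of $X'$. The classes $H_Y=\nu^*H'$ and $H=\mu_*H_Y$ are nef, invariant and nonzero. Write
$$H=-aK_X+bf,\qquad H_Y=\mu^*H-\sum m_iE_i,$$
where the $E_i$ are the total exceptional divisors, and the term $bf$ is absent in case (a). We have $a\ge0$, and $a>0$ in case (a). Since $H_Y$ is nef, the largest $m_i$ occurs at a point of $X$ itself. Moreover
$$aK_Y+H_Y=b\,\mu^*f+\sum(a-m_i)E_i. \tag{1}$$

*Claim. If $a>0$, $b\ge0$ and all $m_i\le a$, then $X'$ is of del Pezzo type and $\varphi^{-1}$ is a morphism.*

The right side of (1) has nonnegative intersection with $H_Y$. If $H'$ were a fibre class, the left side would give $-2a$. So $H'=-K_{X'}$, and $(1-a)K_{X'}^2\ge0$ gives $a\le1$.

The class $K_Y+H_Y$ is that of an effective divisor $R$ whose support is the whole exceptional locus of $\nu$. We have $\mu_*R=(1-a)K_X+bf$. In case (a) this forces $\mu_*R=0$. For a conic bundle, intersecting with $f$ gives $a=1$. Intersecting (1) with $H_Y$ then gives $0\ge2b$, so again $\mu_*R=0$. Thus $\mu$ contracts every $\nu$-exceptional curve, which proves the claim.

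(a) Suppose a point of $X$ has multiplicity $m>a$. Blow up its orbit to get $Z$, with exceptional divisor $E$. The push-forward $H_Z=-aK_X-mE$ of $H_Y$ is nef, and
$$-mK_Z=H_Z+(m-a)(-K_X),$$
with pull-backs understood. By Nakai's criterion $Z$ is del Pezzo, so the orbit is a centre. As there is no centre, the claim applies.

If $X'\to X$ were not an isomorphism, it would factor through the blow-up of an orbit. That blow-up is dominated by a del Pezzo surface, hence is del Pezzo, which is again impossible.

(b), (c) Suppose $a>0$. The class $H$ has degree $a$ on each component of a singular fibre, and degree $2a$ on a smooth fibre. So the orbit $\Omega$ of a point of multiplicity $m>a$ is a centre. The elementary transformation at $\Omega$ keeps $a$ and $r$, and changes the nonnegative integer $H^2$ by $4a(a-m)|\Omega|<0$.

After finitely many such steps, and none in case (c), all $m_i\le a$. If $b<0$, then $-aK_X=H-bf$ is ample by Nakai's criterion. If $b\ge0$, then $X$ is del Pezzo by the claim. Both contradict the hypotheses.

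Hence $a=0$. By the Hodge index theorem, $H_Y$ is proportional to $\mu^*f$. So $X'$ is a conic bundle and $\varphi$ respects the fibrations.

It remains to show that $\varphi$ is an isomorphism in case (c). Suppose $\nu$ contracts a $(-1)$-curve $e$. By minimality of $Y$, the image $\mu(e)$ is a component of a fibre.

If that fibre is singular, $\mu(e)$ contains no base point. Since the fibre is twisted, $e$ meets one of its conjugates. This is impossible for two $(-1)$-curves contracted by $\nu$. If the fibre is smooth, it contains exactly one base point, whose orbit is a centre. This is also impossible.

So $\nu$ is an isomorphism. The fibres of $X'$ have at most two components, so any orbit of points of $X$ blown up by $\mu$ is a centre. Hence $\mu$ is an isomorphism too. ∎

**Corollary 2.** *If $X$ satisfies the hypothesis of (a) or (c) for $G=A(X)$, then $A(X)$ is maximal and $X$ is its only Mori model.*

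Indeed, any $G'\supset A(X)$ satisfies $G'\subset A(X')=A(X)$.

## 3. Conic bundles

Let $\pi:X\to\mathbb P^1$ be a conic bundle and put $F=\bar k(t)$. Identify the generic fibre with $\mathbb P^1_F$. The *vertical group* of $X$ is $N=\operatorname{Aut}(X/\mathbb P^1)\subset\operatorname{PGL}_2(F)$.

For $B\in\operatorname{PGL}_2(F)$, let $D(B)\subset\mathbb P^1$ be the set of points where $\det B$ has odd valuation. Thus $D$ is a homomorphism to $F^*/F^{*2}$, which we identify with the group of finite subsets of $\mathbb P^1$ of even size.

A transformation preserving the fibration, possibly semilinear over $\bar k$, acts on sections by $y\mapsto B\cdot h(y)$. Here $B\in\operatorname{PGL}_2(F)$ and $h$ is an automorphism of $F$.

**Lemma 3.** *Suppose such a transformation is regular on $X$ and fixes $x\in\mathbb P^1$. Then $x\in D(B)$ if and only if the fibre over $x$ is singular and its components are exchanged.*

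*Proof.* The $\mathbb P^1$-bundle models of $\mathbb P^1_F$ over the local ring $\mathcal O_x$ correspond to $\operatorname{PGL}_2(F)/\operatorname{PGL}_2(\mathcal O_x)$. Each has a parity, given by the valuation of the determinant. Our transformation reverses parities exactly when $x\in D(B)$.

A smooth fibre gives a model that is preserved. A singular fibre gives two models, one for each contracted component. They differ by an elementary transformation, so they have opposite parities. ∎

**Corollary 4.** *In Lemma 1(b), the set $\Delta$ of $X$ is contained in that of $X'$.*

A conic bundle is *exceptional* if it is the blow-up of $\mathbb F_m$, $m\geq1$, at $2m$ distinct points of a section disjoint from the negative one. In suitable coordinates its vertical group is
$$N=\{y\mapsto\lambda y\}\cup\{y\mapsto \lambda P(t)/y\},\qquad\lambda\in\bar k^*,$$
where $P$ is squarefree with zero set $\Delta$. In particular:

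$$\text{on an exceptional bundle, } D(\sigma)\in\{\emptyset,\Delta\}\text{ for all }\sigma\in N. \tag{2}$$

A *$(\mathbb Z/2)^2$-conic bundle* is one with $N\cong(\mathbb Z/2)^2$ and $D$ injective on $N$.

The following lemma adapts [Bl, Lemmas 4.3.5 and 5.2.1].

**Lemma 5.** *Let $X$ be a Mori conic bundle with $r\ge1$.*

*(a) We have $r\ge2$, and if $r=2$ then $X$ is the del Pezzo surface of degree $6$.*

*(b) Either $X$ is exceptional, with exactly two sections of negative self-intersection, or $D$ is injective on $N$.*

*(c) If $r\ge3$, then $A(X)$ has dimension at most $1$ and at most $2^r r!$ components. It is finite unless $X$ is exceptional.*

*Proof.* The surface $X$ dominates two Hirzebruch surfaces whose indices differ by one. So it has a section $s$ with $s^2=-m<0$. Contracting the components of singular fibres that miss $s$ gives $\mathbb F_m$.

Since the singular fibres are twisted, $s$ has a conjugate $s'\neq s$. Its image in $\mathbb F_m$ has self-intersection at least $m$ and at most $r-m$. So $r\ge2m$. If $r=2$, then $X$ is the blow-up of $\mathbb F_1$ at two points in distinct fibres and off the negative section. This proves (a).

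Suppose $1\ne\sigma\in N$ and $D(\sigma)=\emptyset$. By Lemma 3, $\sigma$ acts trivially on $\operatorname{Pic}(X)$, so it preserves each negative curve. It has at most two fixed points on the generic fibre. Hence $s$ and $s'$ are the only negative sections, and by twisting they meet different components of every singular fibre.

On $\mathbb F_m$, the map $\sigma$ has the form $y\mapsto\lambda y+Q(t)$ with $\lambda\in\bar k^*$ and $\deg Q\le m$. It fixes a section other than $s$ only if $\lambda\ne1$. That section is $y=Q/(1-\lambda)$, which is disjoint from $s$. So $r=2m$ and $X$ is exceptional. This proves (b).

Part (c) follows, because $A(X)/N$ embeds in the symmetric group of $\Delta$. ∎

In the non-exceptional case, $N$ is therefore an elementary abelian 2-group. If $p\ne2$, it has order at most 4, being a subgroup of $\operatorname{PGL}_2(F)$.

By Corollary 2, **$A(X)$ is maximal for each of the following Mori conic bundles.**

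- **(M1)** $X=\mathbb F_m$ with $m\ge2$. Here $A(X)$ is transitive on the base.
- **(M2)** $X$ is exceptional with $r\ge4$. Here $X$ has a section of self-intersection at most $-2$, and $N$ has no fixed point on a smooth fibre.
- **(M3)** $p\ne2$, $N\cong(\mathbb Z/2)^2$, and $X$ is not del Pezzo.

To justify (M3), note that an involution in $N$ fixing a smooth fibre pointwise would act trivially on the tangent plane at a point of that fibre. It would then be trivial, as $p\neq2$. So $N$ acts faithfully on each smooth fibre, and therefore has no fixed point there.

**Proposition 6.** *In any characteristic, an unbounded subgroup of $\operatorname{Bir}(S)$ lies in $A(X)$ for a non-exceptional Mori conic bundle $X$ with $r\ge8$. In particular, it is finite.*

*Proof.* Let $G$ be unbounded. No overgroup of $G$ is maximal, so there is an infinite chain
$$G\subset A(X_1)\subsetneq A(X_2)\subsetneq\cdots,$$
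where $X_i$ is a Mori model for $A(X_i)$. No $X_i$ is of type (M1) or (M2).

The pair (dimension, number of components) increases strictly along the chain, in lexicographic order. It takes only finitely many values on the following models:

- models whose surface is del Pezzo of degree at least 6, since there are finitely many over $\bar k$;
- del Pezzo surfaces of degree at most 5, whose automorphism groups embed in the Weyl group of $E_8$;
- conic bundles with $3\le r\le7$, by Lemma 5(c).

By Lemma 5(a), every other $X_i$ is a conic bundle with $r\ge8$. ∎

## 4. Enlarging the vertical group

**Lemma 7.** *Let $X$ be a non-exceptional Mori conic bundle with $r\geq3$, and let $M=A(X)$. Suppose one of the following holds:*

*(i) $N=1$;*

*(ii) $p=2$;*

*(iii) $p\ne2$, $N=\langle\sigma\rangle$ has order $2$, and $|D(\sigma)|=2$;*

*(iv) $p\neq 2$, $N$ has order $2$, and $k=\bar k$.*

*Then $\hat M$ normalises a finite subgroup $N'\subset \operatorname{PGL}_2(F)$ with $N'\supsetneq N$. Consequently $MN'$ is an algebraic subgroup strictly containing $M$.*

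*Proof.* Recall that $M$ is finite.

(i) The profinite group $\hat M$ acts faithfully and continuously on $F$. So $F$ is Galois over $F_0=F^{\hat M}$, with group $\hat M$, and the generic fibre descends to a smooth conic over $F_0$. Projection from a general $F_0$-point of its plane is a separable double cover. The covering involution commutes with $\hat M$, and we let it generate $N'$.

In the remaining cases we may choose $1\neq\sigma\in N$. Lift it to a matrix $J$ of trace zero. Since $D(\sigma)\ne\emptyset$, the scalar $J^2=-\det J$ is not a square. So $E=F[J]$ is a quadratic field extension of $F$. Identify the generic fibre with $\mathbb P(E)$. Then $T=E^*/F^*\subset\operatorname{PGL}_2(F)$ acts simply transitively on the sections. A matrix $B$ centralises $\sigma$ exactly when $BJB^{-1}=\pm J$, as one sees by taking determinants.

(ii) Here the centraliser of $\sigma$ is $T$. Since $N$ and $T$ are abelian, $T$ contains $N$ and is the centraliser of $N$. So $\hat M$ normalises $T$.

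The only inseparable quadratic extension of $F$ is $F^{1/2}$. Hence $E=F^{1/2}$, and $\det e=e^2$ for $e\in E$. It follows that
$$D:T\longrightarrow F^*/F^{*2}$$
is an equivariant isomorphism. Choose a finite invariant set $\Delta'\supsetneq\Delta$, and take $N'=\{a\in T: D(a)\subset\Delta'\}$.

For (iii) and (iv), let $\iota:e\mapsto\bar e$ be the conjugation of $E/F$. The matrices anticommuting with $J$ form the two-dimensional $F$-space $E\iota$. Every element of $T\iota$ is an involution that commutes with $\sigma$ and inverts $T$. Conjugation by $\hat M$ preserves $T$ and $T\iota$. It suffices to find $\rho\in T\iota$ such that $\{\rho,\sigma\rho\}$ is invariant, since we can then take $N'=\langle\sigma,\rho\rangle$.

(iv) This is the analogue of [Bl, Proposition 5.2.2]. The involution $\sigma$ acts trivially on the projective line $\mathbb P(E\iota)$, and $M/N$ acts faithfully on $F$. So this line descends to a conic over $F^M$. By Tsen's theorem the conic has a rational point, which gives $\rho$.

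(iii) Let $C$ be the smooth projective curve with function field $E$. It is a double cover of $\mathbb P^1$ branched at two points, so it is rational. The field $E$ is the residue field of the fixed point of $\sigma$ on the generic fibre. So $\hat M$ acts on $C$, commuting with conjugation.

An element $[e]\in T$ acts on the tangent line at that fixed point by $e/\bar e$, for a suitable identification of the residue field with $E$. We obtain an equivariant homomorphism
$$T\longrightarrow\Lambda=\{Z\in\operatorname{Div}(C):\bar Z=-Z\},\qquad [e]\mapsto\operatorname{div}(e/\bar e),$$
with kernel $\langle\sigma\rangle$. The group $\Lambda$ has a basis of divisors $c-\bar c$, on which $\hat M$ acts by signed permutations. The homomorphism is surjective: as $C$ is rational, we can take $\operatorname{div}e=c-c_0$ with $c_0$ a ramification point.

Let $s$ be the section $[1]\in\mathbb P(E)$. For $g\in\hat M$, write $g(s)=a_gs$ with $a_g\in T$, and let $\alpha_g\in\Lambda$ be the image of $a_g$. Then $\alpha_{gh}=g\alpha_h+\alpha_g$. The set $O=\{\alpha_g\}$ is finite, because $s$ has finite orbit, and it satisfies
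$$gO+\alpha_g=O\qquad\text{for all }g\in\hat M.$$

Define $\beta(O)\in\Lambda$ by letting each coordinate be the maximum plus the minimum of that coordinate on $O$. This operation commutes with signed permutations, and $\beta(O+\alpha)=\beta(O)+2\alpha$. Therefore
$$g\beta(O)+2\alpha_g=\beta(O).$$

Each section is fixed by exactly one element of $T\iota$, and $\iota$ fixes $s$. Hence $g\iota g^{-1}=a_g\iota a_g^{-1}=a_g^2\iota$. Lift $\beta(O)$ to $b\in T$ and put $\rho=b\iota$. Then
$$g\rho g^{-1}=(gbg^{-1})\,a_g^2\,\iota\in\{\rho,\sigma\rho\},$$
as required. ∎

## 5. Containment in dimension two

### Proof of Theorem A for surfaces with $p\ne2$

Suppose $\operatorname{Bir}(S)$ has an unbounded subgroup. By Proposition 6 it has one of the form $M=A(X)$, with $X$ non-exceptional and $r\ge8$.

Every algebraic overgroup of $M$ is unbounded, so it lies in a group $A(X')$ of the same form. By Lemma 1(b), $X'$ has the same fibration as $X$. Since $A(X')$ is not maximal, (M3) shows that its vertical group has order at most 2.

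By Lemma 7(i), we may replace $M$ by one of these groups $A(X')$ so that $N=\langle\sigma\rangle$ has order 2. Every algebraic overgroup of $M$ then has vertical part exactly $\langle\sigma\rangle$. Lemma 7(iii) therefore gives $|D(\sigma)|\ge4$.

Each overgroup preserves the set $D(\sigma)\subset\mathbb P^1$, so has order at most $2\,|D(\sigma)|!$. An overgroup of largest order is maximal, which is a contradiction. ∎

### Proof of Theorem C

(2) Suppose $G$ lies in a maximal group $M$, with Mori model $X'$. Then $M=A(X')$. By Lemma 1(b) and Corollary 4, $X'$ is a conic bundle with the same fibration and at least eight singular fibres. By Lemma 7(ii), $X'$ is exceptional. Its two negative sections form an invariant pair.

Conversely, put an invariant pair of sections at $y=0$ and $y=\infty$. Then $\hat G$ normalises $\mathbb G_m=\{y\mapsto\lambda y\}$. The algebraic subgroup $G\cdot\mathbb G_m$ is infinite, so it lies in a maximal one by Proposition 6.

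(1) The matrix of $g$ is
$$B(t)=\begin{pmatrix}t^2+t+1&t^3+t+1\\ t^2&t+1\end{pmatrix},\qquad \det B=P(t)=t^5+t^2+1.$$
The square $g^2$ is vertical, with matrix $B(t+1)B(t)$. Its trace is
$$(t^2+t+1)^2+(t^3+t^2+1)t^2+(t^2+1)(t^3+t+1)+t(t+1)=0.$$
Its determinant $P(t)P(t+1)$ is a product of two distinct irreducible quintics over $\mathbb F_2$. So $g^2$ is an involution, and $D(g^2)$ consists of ten points of $\mathbb A^1$.

By Lemma 3, a Mori model for $\langle g\rangle$ with fibration $t$ has $r\ge10$. If $g$ lay in a maximal group, the proof of (2) would make $g$ regular on an exceptional bundle with this fibration. Since $g$ fixes $t=\infty$ and $\deg P$ is odd, Lemma 3 gives $\infty\in\Delta$. Then $D(g^2)$ is neither empty nor equal to $\Delta$, contradicting formula (2).

(3) By Proposition 6, Lemma 7(i) and Lemma 1(b), an unbounded group lies in a finite group $A(X)$, with $X$ non-exceptional and $N\ne1$. By the proof of Lemma 7(ii), $A(X)$ normalises $T$, which is $W$ after identifying the generic fibre with $\mathbb P(F^{1/2})$.

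The map $D$ is injective on $W$ and invariant under conjugation in $\operatorname{PGL}_2(F)$. So the normaliser of $W$ in $\operatorname{PGL}_2(F)$ is its centraliser, namely $W$. Since $\operatorname{Aut}_k(F^{1/2})$ induces every automorphism of the base, $A(X)\subset W\rtimes\operatorname{PGL}_2(k)$. ∎

This proves Theorem A for $n=2$. For higher dimensions we need the following group.

**Lemma 8.** *Put $\ell=3$, or $\ell=4$ if $p=7$. The involutions*
$$\sigma_1(t,y)=\Big(t,\frac ty\Big),\qquad \sigma_2(t,y)=\Big(t,\frac{y-t^{\ell+1}}{t^\ell y-1}\Big)$$
*generate a group $\Phi\cong(\mathbb Z/2)^2$. Every algebraic subgroup of $\operatorname{Bir}(\mathbb P^2_{\bar k})$ containing $\Phi$ is finite.*

*Proof.* The two matrices have trace zero and anticommute. Their determinants are $-t$ and $t^{2\ell+1}-1$. So $D(\sigma_1)$ and $D(\sigma_2)$ are distinct and nonempty, and $|D(\sigma_2)|\ge8$.

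By Lemmas 3 and 1(b), a Mori model of any overgroup is a conic bundle with fibration $t$ and $r\geq8$. It is not exceptional, by formula (2). Now apply Lemma 5(c). ∎

## 6. Proof of Theorem B

In this section $k=\bar k$.

### Del Pezzo surfaces

Let $X$ be a del Pezzo surface of degree $d$, and take $G=\operatorname{Aut}(X)$. A centre has fewer than $d$ points, none of them on a $(-1)$-curve. The surfaces $\mathbb F_1$ and the one of degree 7 have an invariant $(-1)$-curve, so they are not Mori models of del Pezzo type. We consider the others, using Corollary 2.

**$\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ and degree 6.** The invariant rank is 1, and there is no finite orbit outside the $(-1)$-curves. So $G$ is maximal.

**Degrees 1 and 2.** The Bertini and Geiser involutions exist in every characteristic (see [DM] for $p=2$). They act as $-1$ on $K_X^\perp$, so the invariant rank is 1. In degree 1 there is no centre.

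In degree 2, a centre would be a point $x$ fixed by the Geiser involution. The anticanonical double cover is not étale at $x$, so some member of $|-K_X|$ is singular at $x$. On the blow-up of $x$, the effective class $-K_X-2E$ then has anticanonical degree $0$. So $x$ is not a centre. Thus $G$ is maximal in both degrees.

**Degree 3.** Assume the invariant rank is 1. If $G$ fixes a point on no line, blowing it up gives a del Pezzo surface of degree 2. Its Geiser involution moves the exceptional curve, so $G$ is not maximal.

Suppose instead that all fixed points lie on lines. A centre must then be an orbit $\{x,x'\}$ of size two, disjoint from the lines. The line $xx'$ in $\mathbb P^3$ is not contained in $X$. Its residual intersection with $X$ is a fixed point, which lies on a line $l\subset X$.

The plane spanned by $l$ and $xx'$ cuts $X$ in $l$ and a conic through $x$ and $x'$. This conic is irreducible, and its strict transform on the blow-up has anticanonical degree $0$. So there is no centre, and $G$ is maximal.

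**Degree 4.** In every characteristic, $G$ contains the normal subgroup $(\mathbb Z/2)^4$ of the Weyl group of $D_5$ [DD, §3]. This subgroup is transitive on the sixteen lines, so the invariant rank is 1.

If $p\ne2$, then $X=\{\sum x_i^2=\sum\lambda_ix_i^2=0\}\subset\mathbb P^4$ with distinct $\lambda_i$. Every point of $X$ has at least three nonzero coordinates. Sign changes show that every orbit has at least four points, so $G$ is maximal.

If $p=2$, then $G$ fixes the canonical point of Dolgachev and Duncan. To see this, use their normal form [DD, §3]:
$$l_1(x)^2+x_2y_1+x_3y_2=l_2(x)^2+x_1y_1+x_2y_2=0,$$
where $l_1,l_2$ are linear forms in $x_1,x_2,x_3$. The radicals of the polar forms of this pencil span the plane $y_1=y_2=0$, which is therefore invariant. It meets $X$ set-theoretically in a nonempty linear space. By transitivity on the lines, this space is a point, and it lies on no line.

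Blow up this point. The exceptional line $E$ on the resulting cubic surface $Z$ gives an invariant conic bundle $|-K_Z-E|$ with $r=5$ and invariant rank 2. It is not exceptional, because $r$ is odd. By Lemma 7(ii), $A(Z)\supset G$ has a strictly larger algebraic overgroup. So $G$ is not maximal.

**Degree 5.** Here $G=\mathfrak S_5$, the invariant rank is 1, and the complement of the lines is the moduli space $M_{0,5}$. A centre has at most four points, so $\mathfrak A_5$ fixes it pointwise. It thus gives five points of $\mathbb P^1$ whose even permutations are all induced by $\operatorname{PGL}_2(k)$.

The stabiliser $\mathfrak A_4$ of one of these points lies in the affine group. Its derived group $(\mathbb Z/2)^2$ then consists of translations, which forces $p=2$. So $G$ is maximal if $p\ne2$.

Let $p=2$. View $X$ as the plane blown up at the three coordinate points and $(1:1:1)$, so that $G$ is defined over $\mathbb F_2$. Exactly two $\mathbb F_4$-points lie off the lines: $(1:\omega:\omega^2)$ and $(1:\omega^2:\omega)$, where $\omega^2+\omega+1=0$. They form an invariant pair.

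No three of these six points are collinear. The six do not lie on a conic either, since it would be smooth and defined over $\mathbb F_4$, and so have only five rational points. Blowing up the pair therefore gives a cubic surface $Z$ with $G\subset\operatorname{Aut}(Z)$. The map $\operatorname{diag}(1,\omega,\omega^2)$ permutes the six points but does not preserve the pair. So $G\subsetneq\operatorname{Aut}(Z)$, and $G$ is not maximal.

### Conic bundles

The groups in items 3 and 4 are maximal by (M1) and (M2).

For item 6, by (M3) it suffices to check that $N$ twists every singular fibre. Otherwise $N$ fixes a node and both of its branches. Since $p\neq2$, it acts faithfully and diagonally on the tangent plane. It preserves the quadratic term $uv$ of the local expression of $\pi$, so it acts with determinant 1. Then $N$ is cyclic, a contradiction.

### Completeness of the list

Let $M$ be maximal, so that $M=A(X)$ for a Mori model $X$. Models of del Pezzo type were handled above, so let $X$ be a conic bundle.

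Suppose the surface $X$ is del Pezzo. By maximality $M=\operatorname{Aut}(X)$, and this group has invariant rank 2. By the ranks computed above and Lemma 5(a), $X$ is $\mathbb F_1$ or a cubic surface. The group $\operatorname{Aut}(\mathbb F_1)\subsetneq\operatorname{PGL}_3$ is not maximal. On a cubic, contract the invariant line of class $-K_X-f$. Then $M$ is the automorphism group of a quartic del Pezzo surface, a case already handled.

Suppose $X$ is not del Pezzo. If $r=0$ or $X$ is exceptional, we get item 3 or 4. Otherwise $r\geq3$, and parts (i), (ii) and (iv) of Lemma 7 force $p\ne2$ and $|N|=4$. This is item 6.

Each listed group has a unique Mori model by Corollary 2, which gives the conjugacy statement. ∎

**Remark 9.** Over $\mathbb C$, this differs from the arXiv text of [Bl] in two places.

First, [Bl, Theorem 1] excludes surfaces of degree 2 that have a fixed point off the $(-1)$-curves. The reason given in [Bl, Proposition 5.1.1] is that blowing up this point gives a del Pezzo surface. As shown above, it does not.

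Second, consider a general cubic $x_0^3+x_1^3+x_2^3+x_3^3+c\,x_0x_1(x_2+x_3)=0$. Its group is $\mathfrak S_3\times\mathbb Z/2$, with invariant rank 1 [Bl, §3.5]. The only fixed point is $(0:0:1:-1)$, which lies on the line $x_0+x_1=x_2+x_3=0$. So this group is maximal, although it is missing from the explicit list in [Bl, Theorem 2(8)]. For superrigidity in degrees 2 and 3 in characteristic zero, see also [dDM].

## 7. Dimension at least three

The case $n=1$ of Theorem A holds because $\operatorname{Bir}(\mathbb P^1)=\operatorname{PGL}_2$. Now let $n\ge3$, and put
$$L_0=\bar k(t,y),\qquad L=L_0(z_1,\dots,z_{n-2})=\bar k(\mathbb P^n).$$
Let $G\subset\operatorname{Bir}(\mathbb P^n_k)$ be generated by:

- the group $\Phi$ of Lemma 8, acting trivially on the $z_i$;
- the torus $T$ of scalings $z_i\mapsto\lambda_iz_i$;
- the group $V$ of translations $z_i\mapsto z_i+c_i$;
- the translations $z_1\mapsto z_1+ct$.

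Since $\Phi$ fixes $t$, this is an algebraic subgroup isomorphic to $(\mathbb G_a^{\,n-1}\rtimes\mathbb G_m^{\,n-2})\times(\mathbb Z/2)^2$. The following result completes the proof of Theorem A.

**Theorem 10.** *The group $G$ is unbounded.*

*Proof.* Let $M\supset G$ be an algebraic subgroup, acting regularly on a model $X$ defined over $k$. We show that $M$ is not maximal. Let $C$ be the centraliser of $T$ in $M$. As for any torus centraliser, $C$ is smooth and $\operatorname{Lie}C=(\operatorname{Lie}M)^T$.

**Step 1: $C^\circ$ fixes $L_0$ pointwise, and $M^\circ$ is not reductive.**

For $\phi\in L_0=L^T$, the function $(c,x)\mapsto \phi(cx)$ on $C\times X$ is $T$-invariant in $x$. So $C$ acts rationally on the $(t,y)$-plane. Its image contains $\Phi$, so it is finite by Lemma 8. Thus $C^\circ$ fixes $L_0$ pointwise.

An element of $C^\circ$ therefore multiplies each $z_i$ by an element of $L_0^*$. If it has finite order, these factors are roots of unity, and it lies in $T$. Torsion points are dense in any torus, so $T$ is a maximal torus of $M$.

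The translations $z_1\mapsto z_1+c+c't$ give a nonzero $T$-weight of multiplicity at least 2 in $\operatorname{Lie}M$. Root spaces of a reductive group have dimension 1, so $M^\circ$ is not reductive.

**Step 2: $M^\circ$ fixes $L_0$ pointwise.**

We use power series, because vector fields do not suffice when $p>0$. Choose regular parameters $u_1,\dots,u_s\in\bar k[M^\circ]$ at the identity that are eigenfunctions for conjugation by $T$, with characters $\chi_j$. For $\phi\in L_0$, expand
$$\phi(gx)-\phi(x)\in L[[u_1,\dots,u_s]],\qquad u_j=u_j(g).$$
Suppose these series are not all zero. Let $q\ge1$ be the least order that occurs, and let $P_\phi(u)$ be the part of degree $q$.

Take the terms of degree $q$ in the identity
$$\phi(gg'x)-\phi(x)=\big[\phi(g(g'x))-\phi(g'x)\big]+\big[\phi(g'x)-\phi(x)\big].$$
This gives $P_\phi(u+u')=P_\phi(u)+P_\phi(u')$. Hence $q$ is 1 or a power of $p$, and
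$$P_\phi=\sum_j\delta_j(\phi)\,u_j^q$$
for $\bar k$-linear maps $\delta_j:L_0\to L$, not all zero. Let $\mathcal D$ be their $\bar k$-span.

Let $b\in V\rtimes T$. It fixes $L_0$ pointwise, so $\phi(gbx)=\phi(b^{-1}gbx)$. Write the linear part of $u_j(b^{-1}gb)$ as $\sum_l c_{jl}(b)u_l$. Comparing terms of degree $q$ gives
$$b^*\circ\delta_l=\sum_jc_{jl}(b)^q\,\delta_j .$$
So $T$ acts on $\delta_j$ by $\chi_j^q$, and $V$ acts on $\mathcal D$ by commuting unipotent operators.

There is therefore a nonzero $V$-invariant $\delta\in\mathcal D$. Its values lie in $L^V=L_0$, so $\delta$ is also $T$-invariant. It follows that $\delta_j\ne0$ for some $j$ with $\chi_j=1$.

On $C^\circ$, the $u_j$ with $\chi_j\ne1$ vanish, and the others form a regular system of parameters. So some $P_\phi$ has nonzero restriction to $C^\circ$. This contradicts Step 1.

**Step 3: $M$ is not maximal.**

We enlarge a vector group using invariant functions, an idea that also underlies the examples in [Fo, FFZ, Ko].

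By Step 2, $L^{M^\circ}=L_0$. The group $M$ acts on this field through a finite quotient. So there is a nonconstant $M$-invariant function $\tau$ defined over $k$. After replacing $X$ by an invariant open subset, $\tau:X\to\mathbb A^1$ is a morphism.

By Step 1, the unipotent radical of $M^\circ$ is nontrivial. Let $U$ be the last nontrivial term of its derived series. If $p>0$, replace $U$ by the last nontrivial group $p^iU$. Then $U$ is normal in $M$ and defined over $k$. Since $k$ is perfect, $U$ is a vector group over $k$ [CGP, §B.2]. Fix coordinates on it.

A polynomial map $v:\mathbb A^1\to U$ defines an automorphism of $X$ by
$$\tilde v(x)=v(\tau(x))\cdot x.$$
The assignment $v\mapsto\tilde v$ is a homomorphism, compatible with conjugation by $M$ and with $\Gamma$. Put
$$U_d=\{v:\ \deg(gvg^{-1})\le d\ \text{ for all }g\in M\}.$$
This is a closed subgroup of the vector group of maps of degree at most $d$, and it is stable under $M$ and $\Gamma$. Every $v$ lies in some $U_d$, because conjugation $M\times U\to U$ is a morphism and so has bounded degree in $U$.

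The image of $U_d\rtimes M$ is an algebraic subgroup over $k$ containing $M$. If $M$ were maximal, it would therefore contain every $\tilde v$.

Choose a nontrivial $u\in U$. It acts nontrivially on all but finitely many fibres of $\tau$. Let $c_1,c_2,\dots$ be distinct points with such fibres. Let $M_i\subset M$ be the closed subgroup fixing $\tau^{-1}\{c_1,\dots,c_i\}$ pointwise.

By interpolation there is $v$ with $v(c_1)=\dots=v(c_i)=0$ and $v(c_{i+1})=u$. Then $\tilde v\in M_i\setminus M_{i+1}$. This gives an infinite strictly decreasing chain of closed subsets of $M$, which is impossible. ∎
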